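# Reducing the Diameter of a Graph by Adding Edges: The Factor Two Is Optimal

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of adding $k$ edges to an unweighted graph so as to minimize its diameter. If the optimal diameter is $D$, then diameter $2D+2$ can be reached in polynomial time, whereas the best known inapproximability factor approaches $5/3$ (Bilò, Gualà and Proietti, 2012). We show that $2$ is the right factor. For every fixed $D\ge 4$ it is NP-hard to reach a diameter smaller than $2D-3$, even with $\Omega(k\log n)$ edges. For every fixed $D\ge 2$ it is W[1]-hard to reach a diameter smaller than $2D-1$ with a number of edges bounded by any computable function of $k$.

We then give matching algorithms. Diameter $2D$ can be reached with $k$ edges in time $4^k n^{O(1)}$, and with $(1+\varepsilon)k$ edges in polynomial time. Diameter $2D-1$ can be reached with $8k$ edges in polynomial time. Hence, unless FPT = W[1], the best diameter that can be guaranteed efficiently with $O(k)$ edges is exactly $2D-1$, for every $D\ge2$.

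## 1 Introduction

The diameter of a network bounds the number of hops that a message or a passenger needs in order to reach any destination. When the network already exists, its diameter can be reduced by building a few new links, called *shortcuts*. This leads to the *Bounded-Cardinality Minimum-Diameter* edge addition problem (BCMD): given an unweighted graph and an integer $k$, choose $k$ shortcuts that make the diameter as small as possible. Throughout this introduction, $D$ denotes the optimal diameter.

The approximability of BCMD has been studied since 1992, when Li, McCormick and Simchi-Levi [15] showed how to reach diameter $4D+2$. Their algorithm selects $k+1$ vertices that are far from each other and joins one of them to all the others. Bilò, Gualà and Proietti [1] proved that the same algorithm reaches $2D+2$. They also ruled out every factor smaller than $5/3$, unless P = NP. To our knowledge, the gap between $5/3$ and $2$ has remained open since then.

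For graphs with edge lengths, a lower bound approaching $2$ is known [1]. It does not carry over to unweighted graphs by subdividing long edges, because the subdivision vertices must also be brought close to each other. In a reduction from set cover, these include the vertices on the path from an element to a set that is *not* in the cover, and such vertices are far from all the shortcuts of the intended solution.

**Our contribution.** We close the gap and determine, for a budget of $O(k)$ shortcuts, the exact additive term as well.

(i) We prove that, unless P = NP, no polynomial-time algorithm guarantees diameter $(2-\varepsilon)D+\beta$, for any constants $\varepsilon>0$ and $\beta$. This holds even if the algorithm may add $ck\ln n$ shortcuts, for a suitable constant $c>0$. We also prove that, for every $D\ge 2$, diameter $2D-2$ cannot be guaranteed in FPT time with any number $g(k)$ of shortcuts, unless FPT = W[1] (Section 4). Both reductions use a graph whose vertices are integer-valued functions on the ground set of a set cover instance and whose distances are given by the maximum norm.

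(ii) We give a greedy algorithm that reaches diameter $2D$. It uses $k$ shortcuts in time $4^kn^{O(1)}$, or $(1+\varepsilon)k$ shortcuts in polynomial time (Section 5). The previous algorithm with this guarantee uses $2k-1$ shortcuts [1]. By (i), the ratio $2$ is optimal in both settings.

(iii) We give a polynomial-time algorithm that reaches diameter $2D-1$ with $8k$ shortcuts (Section 6). This matches the second bound in (i) for every $D\ge2$.

## 2 Related work

**Diameter augmentation.** Chung and Garey [2] studied how much the diameter can change when edges are added, and Schoone, Bodlaender and van Leeuwen [17] proved the optimization problem NP-hard. Dodis and Khanna [5] considered the dual problem of reaching a given diameter with few shortcuts. Improving on their work, Bilò et al. [1] showed that $O(k\log n)$ shortcuts suffice to reach diameter $D$ itself in polynomial time. Our first lower bound shows that this logarithmic overhead cannot be avoided for any factor below $2$.

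Weighted graphs with shortcuts of a common length $\omega$ are studied in [1] and by Demaine and Zadimoghaddam [3]. In that setting it is NP-hard to go below $2D-3\omega$ [1]. Theorem 4.4 obtains the same bound when all lengths are $1$.

With parameter $k$, BCMD is W[2]-hard [7], and it remains so for approximation factors below $3/2$ [6]. Frati, Gaspers, Gudmundsson and Mathieson [6] give an FPT $4$-approximation for arbitrary costs and lengths.

**The $k$-center problem.** Our algorithms, like those in [1, 15], start from the greedy selection of distant vertices used for $k$-center by Gonzalez [8] and by Hochbaum and Shmoys [10].

The work closest to our reductions is that of Jin, Kirkpatrick, Vassilevska Williams and Wein [12], who face the problem of subdivision vertices for $k$-center. With a recursive gadget they prove fine-grained lower bounds for distinguishing radius $(2t+1)\ell$ from radius $(4t+1)\ell$ in unweighted graphs. Like them, we start from a gap version of set cover, so that a vertex may stand for a constant number of sets. Our gadget is different. It separates radius $r$ from radius $2r$ for every $r$, and its diameter is $2r$. We use both properties to obtain the exact bound $2D-1$.

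Representing points as functions under the maximum norm is classical; see Kuratowski [14] and Isbell [11]. Greedily joining a pair that is still too far apart, as we do in Section 6, was used for dilation by Gudmundsson and Wong [9].

## 3 Notation and problem statement

Let $G=(V,E)$ be a connected, undirected and unweighted graph with $n\ge2$ vertices. We write $d(x,y)$ for the distance in $G$, and $d(x,Y)=\min_{y\in Y}d(x,y)$, with $d(x,\emptyset)=\infty$. For a set $F$ of pairs of vertices, $G+F$ is the graph $(V,E\cup F)$ and $d_F$ is its distance function. The members of $F$ are called shortcuts. A shortcut that is already an edge has no effect and can be discarded.

| **Bounded-Cardinality Minimum-Diameter (BCMD)** | |
|---|---|
| **Given:** | A graph $G=(V,E)$ and an integer $k\ge1$ |
| **Solution:** | A set $F$ of at most $k$ shortcuts |
| **Objective:** | Minimize the diameter of $G+F$ |

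We denote the optimal value by $D_k(G)$. An algorithm runs in *FPT time* if its running time is bounded by a computable function of the parameter times a polynomial in the input size.

A set cover instance consists of a ground set $U$ and a family $\mathcal S$ of subsets whose union is $U$. We let $M=|U|+|\mathcal S|$, and we let $\tau$ be the least number of members of $\mathcal S$ that cover $U$. We use two known results in their gap form.

**Theorem 3.1** ([16, 4]). *There is a constant $\gamma>0$ such that, given a set cover instance and an integer $\kappa\ge1$, it is NP-hard to distinguish $\tau\le\kappa$ from $\tau>\gamma\kappa\ln M$.*

**Theorem 3.2** ([13]). *Let $h$ be a computable function with $h(\kappa)\ge\kappa$. Unless FPT = W[1], no algorithm distinguishes $\tau\le\kappa$ from $\tau>h(\kappa)$ in FPT time with parameter $\kappa$.*

Theorem 3.2 is proved in [13] for dominating set, which is a special case of set cover.

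## 4 Hardness of approximation

In this section we first associate a graph $H_r$ with a set cover instance. We then join two such graphs by an edge and derive both lower bounds from the resulting instance.

### 4.1 The profile graph

Fix a set cover instance $(U,\mathcal S)$ and an integer $r\ge0$. A *block* is a member of $\mathcal S$ or a one-element subset of $U$. There are at most $M$ blocks, and each is contained in a member of $\mathcal S$.

A *profile* is a function $f:U\to\{0,1,\dots,2r\}$ with the following properties.

- **(P1)** $f(u)+f(v)\le 2r$ for all distinct $u,v\in U$.
- **(P2)** For each $a\in\{1,\dots,2r\}$, the set $\{f\ge a\}=\{u\in U: f(u)\ge a\}$ is a union of at most $2^{2r-a}$ blocks. The empty union is allowed.

Let $\|f-g\|=\max_{u\in U}|f(u)-g(u)|$. The vertices of the *profile graph* $H_r$ are the profiles, and $f$ and $g$ are adjacent if $\|f-g\|=1$. In particular, $H_0$ is a single vertex.

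A profile is described by $\sum_{a=1}^{2r}2^{2r-a}<4^r$ entries, each of which is a block or is empty. Hence $H_r$ has at most $(M+1)^{4^r}$ vertices, and for fixed $r$ it can be built in polynomial time.

The following functions are profiles:

- the zero function $\mathbf 0$;
- for $u\in U$, the function $e_u$ that equals $2r$ at $u$ and $0$ elsewhere;
- for $S\in\mathcal S$, the function $z_S$ that equals $r$ on $S$ and $0$ elsewhere.

The bound in (P2) doubles from each level to the one below it. This leaves enough room for all the intermediate vertices of a shortest path.

**Lemma 4.1.** *The distance between two profiles $f$ and $g$ in $H_r$ is $\|f-g\|$. In particular, $H_r$ is connected and has diameter at most $2r$.*

*Proof.* Let $t=\|f-g\|$. An edge changes each value by at most $1$, so the distance is at least $t$. For $i=0,\dots,t$ define
$$h_i(u)=\max\{f(u)-i,\; g(u)-(t-i),\; 0\}.$$
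Then $h_0=f$, $h_t=g$ and $\|h_i-h_{i+1}\|\le1$, and all values lie in $\{0,\dots,2r\}$. It suffices to show that $h_i$ is a profile for $0<i<t$.

To check (P1), let $u\ne v$. The inequality is clear if $h_i(u)$ or $h_i(v)$ is $0$. If both values are given by the first term of the maximum, or both by the second, it follows from (P1) for $f$ or for $g$. Otherwise, up to exchanging $u$ and $v$,
$$h_i(u)+h_i(v)=f(u)+g(v)-t\le f(u)+f(v)\le 2r .$$

To check (P2), let $1\le a\le 2r$. Then
$$\{h_i\ge a\}=\{f\ge a+i\}\cup\{g\ge a+t-i\}.$$
Both thresholds on the right are at least $a+1$. Thus each of the two sets is empty or is a union of at most $2^{2r-a-1}$ blocks, and their union needs at most $2^{2r-a}$ blocks. ∎

The next lemma relates covers of $U$ to covers of $H_r$ by balls.

**Lemma 4.2.**

(a) *If $\mathcal C\subseteq\mathcal S$ covers $U$, then every vertex of $H_r$ is within distance $r$ of $\{\mathbf 0\}\cup\{z_S:S\in\mathcal C\}$.*

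(b) *If $X$ is a set of vertices of $H_r$ with $4^r|X|<\tau$, then some vertex of $H_r$ is at distance $2r$ from every member of $X$.*

*Proof.* Both statements are trivial for $r=0$, so let $r\ge1$.

(a) Let $f$ be a profile. If all its values are at most $r$, then $\|f-\mathbf 0\|\le r$. Otherwise $f(u)>r$ for some $u$. Choose $S\in\mathcal C$ with $u\in S$. Then $|f(u)-z_S(u)|\le r$. For $v\ne u$, (P1) gives $f(v)\in[0,r]$, while $z_S(v)\in\{0,r\}$. Hence $\|f-z_S\|\le r$, and Lemma 4.1 applies.

(b) By (P2), the union of the sets $\{f\ge1\}$ over $f\in X$ is covered by at most $2^{2r-1}|X|<\tau$ members of $\mathcal S$. So it misses some $u\in U$. For every $f\in X$ we have $f(u)=0$, and therefore $\|e_u-f\|=2r$. ∎

### 4.2 The reductions

For integers $p\ge q\ge0$, let $G_{p,q}$ consist of a copy $L$ of $H_p$, a disjoint copy $R$ of $H_q$, and one edge between their zero profiles $\mathbf 0_L$ and $\mathbf 0_R$.

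**Lemma 4.3.** *The graph $G=G_{p,q}$ has the following properties.*

(a) $D_{2\tau}(G)\le\max\{2p,\;p+q+2\}$.

(b) $D_{(\tau+1)^2}(G)\le\max\{2p,\;p+q+1\}$.

(c) *If $4^p(2K+1)<\tau$, then $D_K(G)\ge 2p+2q+1$.*

*Proof.* Two vertices on the same side are within distance $2p$, by Lemma 4.1. Fix a minimum cover, and let $Z_L$ and $Z_R$ be the corresponding sets of Lemma 4.2(a) in $L$ and in $R$. Every vertex of $L$ is within distance $p$ of $Z_L$, and every vertex of $R$ is within distance $q$ of $Z_R$.

(a) Join $\mathbf 0_L$ to all the nonzero profiles in $Z_L\cup Z_R$. This takes at most $2\tau$ shortcuts and puts any two vertices of $Z_L\cup Z_R$ within distance $2$.

(b) Join every vertex of $Z_L$ to every vertex of $Z_R$. This takes at most $(\tau+1)^2$ shortcuts.

(c) Let $|F|\le K$. Let $X_L$ consist of $\mathbf 0_L$ and the endpoints of $F$ that lie in $L$, and define $X_R$ in the same way. Both sets have at most $2K+1$ vertices. By Lemma 4.2(b), there is a vertex $x$ at distance $2p$ from $X_L$ in $L$, and a vertex $y$ at distance $2q$ from $X_R$ in $R$.

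A path from $x$ to $y$ in $G+F$ must use an edge between $X_L$ and $X_R$. Up to its first vertex in $X_L$ it uses only edges of $L$, and after its last vertex in $X_R$ it uses only edges of $R$. Its length is therefore at least $2p+1+2q$. ∎

**Theorem 4.4.** *For every integer $D\ge4$ there is a constant $c>0$ such that, given a connected unweighted graph $G$ on $n$ vertices and an integer $k$, it is NP-hard to distinguish*
$$D_k(G)\le D\qquad\text{from}\qquad D_{\lfloor ck\ln n\rfloor}(G)\ge 2D-3 .$$
*This holds on instances with $c\ln n\ge1$.*

*Proof.* Take an instance $(U,\mathcal S,\kappa)$ of the problem in Theorem 3.1, and set
$$p=\Big\lceil \frac{D-2}{2}\Big\rceil,\quad q=\Big\lfloor \frac{D-2}{2}\Big\rfloor,\quad G=G_{p,q},\quad k=2\kappa,\quad c=\frac{\gamma}{6\cdot4^D}.$$
Since $4^p\le2^{D-1}$ and $M\ge2$, we have $n\le 2(M+1)^{2^{D-1}}\le M^{2^{D+1}}$. Since $p\ge1$, we also have $n\ge|U|$. We may therefore assume that $c\ln n\ge1$: otherwise $|U|$ is bounded by a constant, and $\tau$ can be computed directly.

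If $\tau\le\kappa$, then $D_k(G)\le D$ by Lemma 4.3(a).

If $\tau>\gamma\kappa\ln M$, let $K=\lfloor ck\ln n\rfloor\ge1$. Then
$$4^p(2K+1)\le 2^{D-1}\cdot 3K\le 2^{D-1}\cdot3\cdot c\cdot 2\kappa\cdot 2^{D+1}\ln M=\gamma\kappa\ln M<\tau .$$
Lemma 4.3(c) gives $D_K(G)\ge2(D-2)+1=2D-3$. ∎

**Corollary 4.5.** *For all constants $0<\varepsilon\le1$ and $\beta\ge0$ there is a constant $c>0$ with the following property. Unless P = NP, no polynomial-time algorithm guarantees diameter at most $(2-\varepsilon)D_k(G)+\beta$, even if it may add $\max\{k,\,ck\ln n\}$ shortcuts.*

*Proof.* Choose $D\ge4$ with $\varepsilon D>\beta+3$. Then $(2-\varepsilon)D+\beta<2D-3$, so such an algorithm would distinguish the two cases of Theorem 4.4. ∎

In a parameterized reduction we can afford the quadratic number of shortcuts in Lemma 4.3(b). This improves the bound by $2$.

**Theorem 4.6.** *Let $D\ge2$ be an integer and let $g$ be a computable function with $g(k)\ge k$. Unless FPT = W[1], no algorithm distinguishes*
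$$D_k(G)\le D\qquad\text{from}\qquad D_{g(k)}(G)\ge 2D-1$$
*in FPT time with parameter $k$.*

*Proof.* Given $(U,\mathcal S,\kappa)$, set $p=\lceil (D-1)/2\rceil$, $q=\lfloor (D-1)/2\rfloor$, $G=G_{p,q}$ and $k=(\kappa+1)^2$. Then $2p\le D$ and $p+q+1=D$. Let
$$h(\kappa)=2^D\big(2g((\kappa+1)^2)+1\big).$$
If $\tau\le\kappa$, then $D_k(G)\le D$ by Lemma 4.3(b). If $\tau>h(\kappa)$, then $D_{g(k)}(G)\ge2D-1$ by Lemma 4.3(c). The reduction takes polynomial time, so the claim follows from Theorem 3.2. ∎

The profile graph also gives exact bounds for two related problems.

**Corollary 4.7.** *For every integer $r\ge1$, the following tasks are NP-hard on unweighted graphs.*

(a) *Distinguishing $k$-center radius at most $r$ from $k$-center radius at least $2r$.*

(b) *Distinguishing whether $k$ shortcuts can make the eccentricity of a given vertex $v$ at most $r+1$, or always leave it at least $2r+1$.*

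*Proof.* We reduce from Theorem 3.1. We may assume that $\gamma\ln M\ge3\cdot4^r$, so that $4^r(2\kappa+1)<\tau$ in the negative case.

For (a), apply Lemma 4.2 to $H_r$ with $k=\kappa+1$.

For (b), attach a new vertex $v$ to $\mathbf 0$ in $H_r$ and let $k=\kappa$. In the positive case, join $v$ to the profiles $z_S$ of a cover and apply Lemma 4.2(a). In the negative case, apply Lemma 4.2(b) to the set formed by $\mathbf 0$ and the endpoints of the shortcuts in $H_r$. ∎

Both bounds are attained by the usual greedy rule. For (a), see [8, 10]. For (b), repeatedly join $v$ to a vertex whose current distance from $v$ exceeds $2r+1$. The selected vertices are pairwise more than $2r$ apart in the input graph. In a shortest-path tree from $v$ of a solution with eccentricity at most $r+1$, each of them is within distance $r$ of the far end of some shortcut. Hence at most $k$ vertices are selected.

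## 5 Greedy 2-approximation algorithm

In this section and the next we write $D=D_k(G)$ and $\rho=D-1$, and we assume that $D$ is known. To remove this assumption, run the algorithm for each $D\in\{1,\dots,n\}$ and keep the best output that respects the stated number of shortcuts. The running time bounds hold for every trial value.

All the shortcuts in this section are incident to a single vertex $c$. Algorithm 1 joins $c$ to a prescribed set and then completes the solution greedily.

> **Algorithm 1:** $\mathrm{Star}(c,T)$
>
> **Input:** a set $T\subseteq V$ and a vertex $c\in T$
>
> 1. $J\leftarrow T\setminus\{c\}$.
> 2. While some vertex $x$ has $d(c,x)>D$ and $d(x,J)>\rho$, add such a vertex to $J$.
> 3. Return $\{cx:x\in J\}$.

Once these shortcuts are added, every vertex is within distance $D$ of $c$, so the diameter is at most $2D$. It remains to choose $c$ and $T$ so that the output is small. Algorithm 2 searches for them in a maximal set of distant vertices.

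> **Algorithm 2:** $\mathrm{Greedy}(b)$
>
> **Input:** a graph $G$, an integer $k$ and an integer budget $b\ge k$
>
> 1. Compute an inclusion-maximal set $I\subseteq V$ whose pairwise distances exceed $\rho$.
> 2. If $|I|\le b+1$, choose any $c\in I$ and return $\{cy: y\in I\setminus\{c\}\}$.
> 3. Otherwise, for each $T\subseteq I$ with $|T|\le |I|/(|I|-k)$ and each $c\in T$, compute $\mathrm{Star}(c,T)$. Return it if it has at most $k$ shortcuts.

By maximality, every vertex is within distance $\rho$ of $I$. Thus Line 2 also puts every vertex within distance $D$ of $c$. We now show that Line 3, if reached, returns a solution.

Fix an optimal solution $F$. For $y\in I$ let $B_y=\{z\in V:d(y,z)\le\rho/2\}$. These balls are pairwise disjoint. Let $\pi(z)=y$ if $z\in B_y$, and let $\pi(z)=\bot$ if $z$ lies in no ball. Let $\Gamma$ be the multigraph on $I\cup\{\bot\}$ that has one edge $\pi(s)\pi(t)$ for each shortcut $st\in F$.

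A *free tree* is a connected component of $\Gamma$ that does not contain $\bot$ and has no cycle, where loops and parallel edges count as cycles. A free tree may be a single vertex.

**Lemma 5.1.** *If $|I|>k$, then some free tree has at most $|I|/(|I|-k)$ vertices.*

*Proof.* An acyclic component has one more vertex than it has edges, and any other component has at least as many edges as vertices. Since $\Gamma$ has $|I|+1$ vertices and at most $k$ edges, it has at least $|I|+1-k$ acyclic components. At least $|I|-k$ of them avoid $\bot$, and their vertex sets are disjoint subsets of $I$. ∎

The next lemma is the main step. For a suitable root $c$, the vertices of a free tree can replace all the shortcuts of $F$ that are close to $c$. Each remaining shortcut serves only a ball of radius less than $\rho/2$, which costs the greedy loop at most one shortcut.

**Lemma 5.2.** *Let $T$ be the vertex set of a free tree. There is a vertex $c\in T$ such that $\mathrm{Star}(c,T)$ has at most $k$ shortcuts.*

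*Proof.* Let $F_T\subseteq F$ be the shortcuts that form the tree, so that $|F_T|=|T|-1$. Since the tree has no cycle, there is a function $\varphi:T\to\mathbb Z$ such that
$$\varphi(y)-\varphi(z)=d(y,s)-d(z,t)\qquad\text{whenever } st\in F_T,\ s\in B_y,\ t\in B_z. \tag{1}$$
Choose $c\in T$ with $\varphi(c)$ maximum, and fix a shortest-path tree of $G+F$ rooted at $c$.

Let $x$ be a vertex added in Line 2 of Algorithm 1. Then $d(c,x)>D$ and $d(x,T)>\rho$. Since $d_F(c,x)\le D$, the path from $c$ to $x$ in the shortest-path tree uses at least one shortcut. Let $s_1t_1,\dots,s_mt_m$ be its shortcuts in order, each traversed from $s_i$ to $t_i$, and put $t_0=c$. We claim that
$$d_F(c,s_m)>\rho/2. \tag{2}$$

Suppose that (2) fails, so that $d_F(c,s_i)\le\rho/2$ for all $i$. We show by induction that for $i=0,\dots,m$ there is a vertex $y_i\in T$ with
$$d(y_i,t_i)\le d_F(c,t_i)-i-\big(\varphi(c)-\varphi(y_i)\big). \tag{3}$$
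For $i=0$ take $y_0=c$. Assume that (3) holds for some $i<m$. The path uses only edges of $G$ between $t_i$ and $s_{i+1}$, so
$$d(y_i,s_{i+1})\le d_F(c,s_{i+1})-i-\big(\varphi(c)-\varphi(y_i)\big)\le\rho/2,$$
where the last inequality uses the choice of $c$. Hence $s_{i+1}\in B_{y_i}$. Since $T$ is a component of $\Gamma$, the shortcut $s_{i+1}t_{i+1}$ belongs to $F_T$, and $t_{i+1}\in B_{y_{i+1}}$ for some $y_{i+1}\in T$. By (1),
$$\begin{aligned}
d(y_{i+1},t_{i+1})&=d(y_i,s_{i+1})-\varphi(y_i)+\varphi(y_{i+1})\\
&\le d_F(c,s_{i+1})-i-\big(\varphi(c)-\varphi(y_{i+1})\big).
\end{aligned}$$
As $d_F(c,t_{i+1})=d_F(c,s_{i+1})+1$, this is (3) for $i+1$.

The path uses only edges of $G$ after $t_m$, so (3) for $i=m$ gives $d(y_m,x)\le d_F(c,x)-m\le\rho$. This contradicts $d(x,T)>\rho$ and proves (2).

From (2) we obtain
$$d(t_m,x)\le D-1-d_F(c,s_m)<\rho/2 .$$
Charge $x$ to the shortcut $s_mt_m$. This shortcut is not in $F_T$, since otherwise $t_m\in B_y$ for some $y\in T$ and then $d(x,y)<\rho$.

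All paths of the shortest-path tree traverse a given shortcut in the same direction. Two vertices charged to the same shortcut would thus be at distance less than $\rho$ in $G$, which Line 2 of Algorithm 1 excludes. Therefore the output has at most $(|T|-1)+|F\setminus F_T|=|F|\le k$ shortcuts. ∎

**Theorem 5.3.** *A set of shortcuts that gives diameter at most $2D_k(G)$ can be computed*

(a) *with at most $k$ shortcuts, in time $4^kn^{O(1)}$;*

(b) *with at most $(1+\varepsilon)k$ shortcuts, in time $(2k)^{O(1/\varepsilon)}n^{O(1)}$, for every $0<\varepsilon\le1$.*

*In both cases the algorithm also finds a vertex $c$ that is within distance $D_k(G)$ of all vertices of the augmented graph.*

*Proof.* By Lemmas 5.1 and 5.2, Algorithm 2 returns at most $b$ shortcuts, and we have seen that they put every vertex within distance $D$ of $c$.

It remains to count the sets $T$ examined in Line 3. If $|I|>2k$, then $|I|/(|I|-k)<2$, and only single vertices are examined. Assume now that $|I|\le2k$. For (a), take $b=k$; there are at most $4^k$ subsets of $I$. For (b), take $b=\lfloor(1+\varepsilon)k\rfloor$. Line 3 is then reached only if $|I|>(1+\varepsilon)k$, so every examined set has fewer than $1+1/\varepsilon$ vertices. ∎

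**Corollary 5.4.** *The best approximation ratio for BCMD in FPT time is exactly $2$, unless FPT = W[1]. For every fixed $\varepsilon>0$, the best ratio in polynomial time with $(1+\varepsilon)k$ shortcuts is exactly $2$, unless P = NP.*

*Proof.* Combine Theorem 5.3 with Theorem 4.6 and Corollary 4.5. ∎

## 6 Algorithm for diameter $2D-1$

Theorem 4.6 leaves room for improving the diameter $2D$ by one. Algorithm 3 achieves this by repairing the pairs that are still at distance $2D$.

> **Algorithm 3:** $\mathrm{Repair}$
>
> **Input:** a graph $G$ and an integer $k$
>
> 1. Let $A$ be the output of $\mathrm{Greedy}(2k)$, and let $c$ be its center.
> 2. While there are vertices $u,v$ with $d_A(u,v)\ge2D$, select such a pair and add $cu$, $cv$ and $uv$ to $A$.
> 3. Return $A$.

**Theorem 6.1.** *Algorithm 3 runs in polynomial time and returns at most $8k$ shortcuts that give diameter at most $2D_k(G)-1$.*

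*Proof.* Line 1 takes polynomial time and uses at most $2k$ shortcuts, by Theorem 5.3(b) with $\varepsilon=1$. Each iteration of Line 2 makes a new pair adjacent, so the running time is polynomial. The bound on the diameter is the stopping condition. It suffices to prove that there are at most $2k$ iterations.

Every vertex is always within distance $D$ of $c$ in $G+A$. Hence both vertices of a selected pair are at distance exactly $D$ from $c$ at the time of selection. Let $\{u,v\}$ be selected in some iteration and $\{u',v'\}$ in a later one. The shortcuts $cu$, $cv$ and $uv$ are present in the later iteration. So, however the two vertices of each pair are named,
$$d(u,u')\ge D-1, \tag{4}$$
$$d(u,u')+d(v,v')\ge 2D-1. \tag{5}$$

Fix an optimal solution $F$. We charge the iteration that selects $\{u,v\}$ according to two cases.

- *One of $u,v$ is within distance $(D-2)/2$ in $G$ of an endpoint $s$ of a shortcut of $F$.* We charge the vertex $s$. By (4), no vertex is charged twice.

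- *Otherwise.* Distances are integers, so both $u$ and $v$ are at distance at least $(D-1)/2$ in $G$ from all endpoints of $F$. Since $d(u,v)\ge2D>D$, a shortest path from $u$ to $v$ in $G+F$ uses $m\ge1$ shortcuts. Its length is at least $(D-1)+m$ and at most $D$. Thus it uses a single shortcut $st$, and $d(u,s)=d(t,v)=(D-1)/2$. We charge the shortcut $st$. If two pairs charged the same shortcut, they could be named so that the left side of (5) is at most $2D-2$. So no shortcut is charged twice.

Finally, suppose that $st$ is charged by $\{u,v\}$ as in the second case. If $s$ were charged too, some vertex $w$ selected in another iteration would satisfy
$$d(w,u)\le\frac{D-2}{2}+\frac{D-1}{2}<D-1,$$
contrary to (4). The same holds for $t$. Hence a shortcut of $F$ and its two endpoints together receive at most two charges, and there are at most $2k$ iterations. ∎

Together with Theorem 4.6, this gives the exact threshold.

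**Corollary 6.2.** *Assume FPT ≠ W[1], and let $D\ge2$. On instances with $D_k(G)\le D$, the smallest diameter that a polynomial-time algorithm can guarantee with $O(k)$ shortcuts is exactly $2D-1$.*

## 7 Conclusions

We have shown that the factor $2$ in the known guarantee $2D+2$ for BCMD cannot be reduced, unless P = NP. Every smaller factor forces a polynomial-time algorithm to use $\Omega(k\log n)$ shortcuts, and $O(k\log n)$ shortcuts already suffice for the optimal diameter [1]. The ratio is exactly $2$ in FPT time, and also in polynomial time with $(1+\varepsilon)k$ shortcuts. With $O(k)$ shortcuts the best guarantee is exactly $2D-1$. The first and third of these statements assume FPT ≠ W[1].

For polynomial time and exactly $k$ shortcuts, our results determine the multiplicative factor but not the additive term. Assuming FPT ≠ W[1], the best guarantee lies between $2D-1$ and $2D+2$. In particular, we do not know whether the search in Line 3 of Algorithm 2 can be replaced by a polynomial-time procedure.
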